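\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Adm}{Adm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\e{\epsilon}
\def\s{\sigma}
\def\k{\kappa}
\def\l{\lambda}
\def\z{\zeta}
\def\om{\omega}
\def\tSS{\tilde{\mathbb S}}
\def\SS{\mathbb S}
\def\ZZ{\mathbb Z}
\def\ca{\mathcal A}
\def\cb{\mathcal B}
\def\co{\mathcal O}
\def\aa{\mathbf a}
\def\tW{\tilde W}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Kottwitz-Rapoport conjecture with prescribed Hodge point]{The Kottwitz-Rapoport conjecture with prescribed Hodge point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of X. He, the union $X(\mu,b)_J$ of affine Deligne-Lusztig varieties is nonempty exactly when Mazur's inequality holds. Its points have Hodge point at most $\mu$. We prove that it then has a point whose Hodge point is equal to $\mu$. This holds for every connected reductive group, every parahoric subgroup $P_J$ and every $\mu$. We also show that every reductive group, quasi-split or not, has a maximal parahoric subgroup for which the union can be replaced by a single affine Deligne-Lusztig variety.
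\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} An $F$-crystal has a Hodge polygon and a Newton polygon, and Mazur's inequality compares the two. Kottwitz and Rapoport \cite{KR} showed that every pair of polygons allowed by this inequality occurs. For a reductive group with a parahoric level structure they conjectured a weaker statement, in which the Newton point is prescribed and the Hodge point is only bounded from above. In this paper we show that both can be prescribed, at every parahoric level.

\subsection{} Let $G$ be a connected reductive group over a non-archimedean local field $F$. Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\s$, and let $P_J \subset G(L)$ be a $\s$-stable standard parahoric subgroup. For $b \in G(L)$ and $w$ in the Iwahori-Weyl group $\tW$, put
$$X_{J,w}(b)=\{gP_J \in G(L)/P_J;\ g^{-1}b\s(g) \in P_JwP_J\}.$$
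For a dominant coweight $\mu$, let $X(\mu,b)_J$ be the union of these sets over the admissible set $\Adm(\mu)$. Confirming the conjecture of \cite{KR} and \cite{R}, He \cite{He} proved that $X(\mu,b)_J \neq \emptyset$ if and only if $[b]$ lies in the set $B(G,\mu)$ defined by Mazur's inequality.

The sets $X(\mu,b)_J$ increase with $\mu$. The locus where the Hodge point is equal to $\mu$ is
$$X^\circ(\mu,b)_J=X(\mu,b)_J-\bigcup_{\l \not\ge \mu}X(\l,b)_J,$$
where $\l$ runs over dominant coweights. Our main result is the following.

\begin{thmA}
For any $G$, $J$ and $\mu$, we have $X^\circ(\mu,b)_J \neq \emptyset$ if and only if $[b] \in B(G,\mu)$.
\end{thmA}

In particular, for $[b] \in B(G,\mu)$ an inclusion $X(\mu,b)_J \subset X(\l,b)_J$ forces $\mu \le \l$.

\subsection{} The ``only if'' part is Mazur's inequality, due to Rapoport and Richartz \cite{RR} at hyperspecial level and to He \cite{He} in general. The nonemptiness of $X(\mu,b)_J$ is due to Wintenberger \cite{Wi} for quasi-split groups and to He in general. The points constructed in \cite{He} come from $\s$-straight elements. The length of such an element depends only on $b$, so these points cannot give Theorem A when $\mu$ is large.

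If $G$ is quasi-split and $P_J$ belongs to a $\s$-fixed special vertex, then $X^\circ(\mu,b)_J$ is the single variety $X_{J,t^\mu}(b)$. In this case Theorem A is a second conjecture of Kottwitz and Rapoport. It was proved in \cite{KR} for $GL_n$ and $GSp_{2n}$, by Lucarelli \cite{Lu} for split classical groups, by Gashi \cite{Ga} for unramified groups, and by He \cite[Theorem 7.1]{He14} in general. Together with the surjectivity of the change of level maps \cite{He}, this also settles the parahoric subgroups contained in such a $P_J$. Theorem A thus contains both conjectures. The new cases are the remaining parahoric subgroups of quasi-split groups, and the groups that are not quasi-split.

\subsection{} We also remove the quasi-split hypothesis from the statement about a single variety.

\begin{thmB}
For any $G$ there are a maximal $\s$-stable parahoric subgroup $P_K$ and a Weyl chamber $C$ with the following property. For any $\mu$, let $\mu_C$ be its conjugate in the closure of $C$. Then $X_{K,t^{\mu_C}}(b) \neq \emptyset$ if and only if $[b] \in B(G,\mu)$.
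\end{thmB}

In the language of \cite{HeR}, one open Kottwitz-Rapoport stratum of level $K$ meets all the Newton strata. This cannot hold at all levels: for split $G$, the Iwahori double coset of a translation lies in a single $\s$-conjugacy class. However, at Iwahori level and at every maximal level, we show that one double coset with Hodge point $\mu$ meets all the classes of a given Hodge-Newton type. See Theorem \ref{main} (2).

\subsection{} The proof has three ingredients:
\begin{itemize}
\item a criterion for $X_{J,w}(b) \neq \emptyset$, obtained by straightening a broken geodesic in the Bruhat-Tits building (\S\ref{sec-chain});
\item a $\s$-fixed point $o$ of the base alcove, attached to twisted Coxeter elements (\S\ref{sec-cox});
\item the fact that a suitable Coxeter element fixing $o$ acts on a given neighbouring vertex as a single reflection (\S\ref{sec-max}).
\end{itemize}
The first two give Theorem B, and with it a proof of the converse to Mazur's inequality that uses neither the closure relations in $B(G)$ nor the description \cite{HN} of the maximal element of $B(G,\mu)$. The third gives Theorem A, except at certain vertices in types $B$, $C$, $F_4$ and $G_2$. There the reflection moves the vertex too far, and in \S\ref{sec-exc} we use other elements of the Weyl group.

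\subsection{} Several of the tools have precedents. Coxeter elements were used to produce Newton strata by He \cite{He14}, He, Nie and Yu \cite{HNY}, and Schremmer, Shimada and Yu \cite{SSY}. The subset $K$ appears in the work of He and Yang \cite{HY}; see also \cite[Proposition 11.7]{He14}. Theorem B is close in spirit to \cite[Theorem A]{SSY}, although our proof does not use Deligne-Lusztig reduction. The metric approach to Newton points and Mazur's inequality is that of Cornut and Nicole \cite{CN}. The chains of \S\ref{sec-chain} are modelled on the folded galleries of \cite{GHKR} and the chains of Kapovich and Millson \cite{KM}.

\section{Preliminaries}

\subsection{} Let $F$, $L$, $\s$ and $G$ be as in the introduction, and let $\G$ be the inertia group of $F$. Choose a maximal $L$-split torus, defined over $F$, whose apartment contains a $\s$-stable alcove $\aa$. Let $T$ be its centralizer and $N$ its normalizer. As in \cite{HR}, the Iwahori-Weyl group $\tW$ is a quotient of $N(L)$, and it is an extension of the finite Weyl group $W_0$ by $\{t^\l;\ \l \in X_*(T)_\G\}$. We have $\tW=W_a \rtimes \Omega$, where $W_a$ is the affine Weyl group and $\Omega$ is the stabilizer of $\aa$. Let $\tSS$ be the set of simple reflections of $W_a$. We write $\dot w \in N(L)$ for a lift of $w \in \tW$.

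A {\it level} is a $\s$-stable subset $J \subset \tSS$ that generates a finite group $W_J$. The corresponding parahoric subgroup is $P_J$.

\subsection{}\label{apartment} Let $\cb$ be the building of $G_{ad}$ over $L$, and let $\ca \supset \aa$ be our apartment, an affine space under a real vector space $V$. We refer to \cite{BT} for the basic properties of $\cb$. The group $G(L) \rtimes \<\s\>$ acts on $\cb$, and $\tW \rtimes \<\s\>$ acts on $\ca$. We write $\bar y$ for the linear part of $y \in \tW \rtimes \<\s\>$. We normalize signs so that $t^\l$ is the translation by the image of $\l$ in $V$. Coweights and their images in $V$ are denoted by the same letter.

Let $\Sigma \subset V^*$ be the reduced root system with affine Weyl group $W_a$. An {\it affine root} is an affine function on $\ca$ whose gradient lies in $\Sigma$ and whose zero set is a wall. The affine roots with a given gradient form a coset of $\ZZ$. Hence
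\begin{itemize}
\item[(a)] $|\<p-p',\b\>| \le 1$ for $p,p' \in \bar\aa$ and $\b \in \Sigma$.
\end{itemize}
For an affine root $a$, let $U_a \subset G(L)$ be the corresponding affine root subgroup. It lies in the parahoric subgroup of a point $p \in \ca$ if $a(p) \ge 0$, and in its pro-unipotent radical if $a(p)>0$.

For a level $J$, let $e_J$ be the barycenter of the face of $\aa$ of type $J$. It is fixed by $\s$, and its stabilizer in $W_a$ is $W_J$. The points $e_J$ for the maximal levels $J$ are the vertices of the polytope $\bar\aa^\s$. If $G_{ad}$ is $F$-simple, this polytope is a simplex.

\subsection{} We will need to vary the Weyl chamber. A Weyl chamber $C \subset V$ determines simple roots $\a_i$ and simple reflections $s_i \in W_0$. Using the action of $W_0$, we index them by a set $\SS$ that does not depend on $C$, and we view $\SS$ as the Dynkin diagram. Let $\s_0$ be the element of $W_0\bar\s$ that preserves $C$. Its action on $\SS$ does not depend on $C$. An {\it orbit} always means a $\s_0$-orbit in $\SS$. For an orbit $\co$, let $\om_\co \in V^*$ be the sum of the fundamental weights indexed by $\co$, and $\om_\co^\vee \in V$ the sum of the fundamental coweights.

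We fix one chamber in order to speak of dominant elements. For dominant $\l$, let $\l_C$ be its $W_0$-conjugate that is dominant for $C$. For dominant $\l,\l' \in X_*(T)_\G$, we write $\l \le \l'$ if $\l'-\l$ is a sum of positive coroots of $\Sigma$.

\subsection{}\label{newton} A $\s$-conjugacy class $[b]$ is determined by its Kottwitz invariant $\k(b) \in \Omega_\s$ and its dominant Newton point $\nu_b$ \cite[\S 4.13]{Ko}. As $\k(b)$ determines the central part of $\nu_b$, we may and do regard $\nu_b$ as an element of $V$. Every class contains some $\dot w$ \cite[\S 3]{He14}. Its Newton point is the dominant conjugate of the {\it Newton vector} $\lim_n \frac1n((w\s)^np-p)$ of $w\s$, where $p \in \ca$.

For $p,p' \in \cb$, move both points into $\ca$ by an element of $G(L)$, and let $\vec d(p,p')$ be the dominant conjugate of the vector from the first to the second. For every $p \in \cb$,
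\[\tag{a} \nu_b=\lim_{n \to \infty}\tfrac1n\,\vec d\bigl(p,(b\s)^np\bigr).\]
Indeed, since $\vec d$ is Lipschitz, the right side is independent of $p$. It therefore depends only on $[b]$, and the formula is clear for $b=\dot w$ and $p \in \ca$.

Throughout the paper, $\mu \in X_*(T)_\G$ is the image of a dominant cocharacter of $T$. Given $b$ and $C$, put $\nu_C=(\nu_b)_C$. This vector is fixed by $\s_0$. The numbers
$$\g_\co=\<\mu_C-\nu_C,\om_\co\>$$
do not depend on $C$, and
$$B(G,\mu)=\{[b];\ \k(b)=\k(t^\mu) \text{ and } \g_\co \ge 0 \text{ for all orbits } \co\}.$$
For $[b] \in B(G,\mu)$, the union $\Xi(\mu,b) \subset \SS$ of the orbits with $\g_\co>0$ is called the {\it Hodge-Newton type} of $b$. We call $i \in \SS$, and also its orbit, a {\it break} of $b$ if $\<\nu_C,\a_i\>>0$.

\subsection{} For dominant $\l \in X_*(T)_\G$, let $\Adm(\l)$ be the set of $w \in \tW$ such that $w \le t^{\l_C}$ in the Bruhat order for some $C$. Put $\Adm^J(\l)=W_J\Adm(\l)W_J$ and $Y_{J,\l}=\bigcup_{w \in \Adm(\l)}P_JwP_J$. We use the following results of He \cite[Theorem 1.1 and \S 6]{He}; see also \cite[\S 6]{HeR}.

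\begin{thm}[He]\label{he}
Let $J \subset J'$ be levels.

(1) If $X(\mu,b)_J \neq \emptyset$, then $[b] \in B(G,\mu)$.

(2) Every element of $Y_{J',\mu}$ is $\s$-conjugate under $P_{J'}$ to an element of $Y_{J,\mu}$. Thus $X(\mu,b)_J \to X(\mu,b)_{J'}$ is surjective.
\end{thm}

We say that $w$ {\it has Hodge point $\mu$ at level $J$} if $w \in \Adm^J(\mu)$ and $w \notin \Adm^J(\l)$ for all dominant $\l \not\ge \mu$. So $X^\circ(\mu,b)_J$ is the union of the $X_{J,w}(b)$ for such $w$. We can now state the main result in full.

\begin{thm}\label{main}
(1) For any level $J$, $X^\circ(\mu,b)_J \neq \emptyset$ if and only if $[b] \in B(G,\mu)$.

Moreover, there are a maximal level $K$ and a Weyl chamber $C$, both independent of $\mu$, with the following properties.

(2) Let $J$ be a level that is maximal or contained in $K$, and let $\Xi$ be the Hodge-Newton type of some element of $B(G,\mu)$. Then there exists $w$, with Hodge point $\mu$ at level $J$, such that $X_{J,w}(b) \neq \emptyset$ for all $[b] \in B(G,\mu)$ of type $\Xi$.

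(3) $X_{K,t^{\mu_C}}(b) \neq \emptyset$ if and only if $[b] \in B(G,\mu)$.
\end{thm}

\subsection{} The Hodge point will be detected by the following lemma.

\begin{lem}\label{exact}
Let $w \in \Adm^J(\mu)$. Suppose that for some chamber $C$ we have $w(e_J)-e_J=\mu_C-\sum_i m_i\a_i^\vee$ with all $m_i<1$. Then $w$ has Hodge point $\mu$ at level $J$.
\end{lem}

\begin{proof}
Suppose that $w \in \Adm^J(\l)$. Then $W_at^\l=W_at^\mu$, so $\l_C-\mu_C=\sum_i n_i\a_i^\vee$ with $n_i \in \ZZ$. Admissible elements are permissible \cite[\S 11]{KR0}: for $w' \in \Adm(\l)$ and $p \in \bar\aa$, the vector $w'(p)-p$ lies in the convex hull of $W_0\l$. As $W_J$ fixes $e_J$, the vector $w(e_J)-e_J$ lies in this convex hull too. Hence $n_i \ge -m_i>-1$ for all $i$, and $\mu \le \l$.
\end{proof}

\section{Straightening a broken geodesic}\label{sec-chain}

\subsection{}\label{chain} Let $y \in \tW\s$, $e \in \ca$ and $\nu \in V$. A {\it $\nu$-chain} for $(y,e)$ consists of a point $q \in \ca$ and affine roots $a_1,\dots,a_n$, with gradients $\b_1,\dots,\b_n$, such that
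\begin{enumerate}
\item $y(q)=q+\nu$;
\item $a_k(q)=0$ and $a_k(e) \le 0$ for all $k$;
\item the vectors $v_0=\nu$ and $v_k=s_{\b_k}(v_{k-1})$ satisfy $\<v_{k-1},\b_k\>>0$ for all $k$, and $v_n=\bar y^{-1}\nu$.
\end{enumerate}
We allow $n=0$.

\begin{prop}\label{straighten}
Let $J$ be a level and $w \in \tW$ with $\k(w)=\k(b)$. Let $\nu \in W_0\nu_b$. If $(w\s,e_J)$ has a $\nu$-chain, then $\dot w\s(x) \in [b]$ for some $x$ in the group generated by the $U_{-a_k}$. In particular, $X_{J,w}(b) \neq \emptyset$.
\end{prop}

\begin{proof}
Put $y=w\s$, and let $U$ be the group generated by the $U_{-a_k}$. By \S\ref{chain} (2), it is contained in $P_J$ and in the parahoric subgroup $P_q$ of $q$. So the last assertion follows from the first, and $\k(\dot w\s(x))=\k(b)$ for all $x \in U$. It remains to find $x \in U$ such that $\dot w\s(x)$ has Newton point $\nu_b$. If $\nu=0$, then $y$ fixes $q$ and we take $x=1$. Assume that $\nu \neq 0$.

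Fix a small $\e>0$ and put $z_k=q+\e v_k$. The orbit $P_qz_0$ is a partial flag variety of the reductive quotient of $P_q$, and it contains all the $z_k$. Let $Z$ be the Zariski closure of $Uz_0$ in this variety. It is stable under $U$. Since $a_k(z_{k-1})>0$, the orbit $U_{-a_k}z_{k-1}$ is an affine line whose point at infinity is $z_k$. By induction, $z_n \in Z$.

Let $z'=q-\e v_n$. The stabilizers of $z_n$ and $z'$ in the reductive quotient are opposite parabolic subgroups. So the orbit of $z_n$ under the stabilizer of $z'$ is open. It meets $Z$, and hence contains $xz_0$ for some $x \in U$. For this $x$, the point $q$ is the midpoint of the segment $[z',xz_0]$, and therefore also of $[x^{-1}z',z_0]$.

Consider the isometry $\Phi=\dot w\s(x)\s=\dot w \circ \s \circ x$ of $\cb$. We have
$$\Phi(q)=q+\nu,\qquad \Phi^{-1}(q)=x^{-1}(q-\bar y^{-1}\nu).$$
Thus $z_0 \in [q,\Phi q]$ and $x^{-1}z' \in [q,\Phi^{-1}q]$. It follows that the union of the segments $[\Phi^mq,\Phi^{m+1}q]$, $m \in \ZZ$, is a local geodesic. As $\cb$ is a CAT(0) space, it is a geodesic. Every segment lies in an apartment, so $\vec d(q,\Phi^mq)=m\nu_b$ for $m \ge 0$. Now apply \S\ref{newton} (a).
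\end{proof}

\section{Coxeter elements}\label{sec-cox}

\subsection{} In this subsection and the next, we fix $[b] \in B(G,\mu)$ and a chamber $C$, and we write $\nu=\nu_C$. We begin with the integrality of the Newton point at its breaks.

\begin{lem}\label{integral}
Let $\co$ be a break of $b$, and let $y \in W_at^\mu\s$ be such that $\bar y$ fixes $\om_\co$. Then $\<y(p)-p-\nu,\om_\co\> \in \ZZ$ for all $p \in \ca$.
\end{lem}

\begin{proof}
Choose $y_b=w\s$ with $\dot w \in [b]$. After conjugating by $\Omega$, we may assume that $y_b \in W_at^\mu\s$. After conjugating by $W_a$, we may also assume that its Newton vector is $\nu$. Then $\bar y_b\s_0^{-1} \in W_0$ fixes $\nu$, and hence fixes $\om_\co$. So $\<y_b(p)-p,\om_\co\>$ is constant in $p$, with value $\<\nu,\om_\co\>$.

Write $y=uy_b$ with $u \in W_a$. Since $\bar u$ fixes $\om_\co$, the function $\<u(p)-p,\om_\co\>$ is constant as well. Its value is an integer, because $u(p)-p$ lies in the coroot lattice when $p$ is a special vertex.
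\end{proof}

\subsection{}\label{partial} Let $i_1,\dots,i_m \in \SS$ lie in distinct orbits $\co_1,\dots,\co_m$. Call the other orbits {\it omitted}. Put $c=\s_0s_{i_m}\cdots s_{i_1}$ and $\b_k=s_{i_1}\cdots s_{i_{k-1}}\a_{i_k}$. Then
\[\tag{a} c^{-1}\om_{\co_k}=\om_{\co_k}-\b_k=s_{\b_k}\om_{\co_k}.\]
Suppose that $c$ fixes $v \in V$. By (a), $v$ is orthogonal to all $\b_k$. Hence it is orthogonal to all $\a_{i_k}$, and so it is fixed by $\s_0$. This shows that
\begin{itemize}
\item[(b)] the $\om_\co^\vee$ with $\co$ omitted form a basis of $V^c$.
\end{itemize}
By counting dimensions, we see that $(c-1)V$ is the annihilator of the $\om_\co$ with $\co$ omitted.

\begin{prop}\label{coxchain}
Let $y \in W_at^\mu\s$ with $\bar y=c$. For an orbit $\co$, put $a_\co(p)=\<p+\nu-y(p),\om_\co\>$.

(1) If $\co_k$ is a break, then $a_{\co_k}$ is an affine root with gradient $\b_k$.

(2) Let $e \in \ca$. Suppose that $a_\co(e)=0$ for the omitted orbits, and that $a_{\co_k}(e) \le 0$ whenever $\co_k$ is a break. Then $(y,e)$ has a $\nu$-chain, whose affine roots are those in (1).
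\end{prop}

\begin{proof}
(1) The gradient is $\b_k$ by \S\ref{partial} (a). Let $s$ be the reflection in a wall $H$ parallel to $\ker\b_k$. The linear part of $ys$ fixes $\om_{\co_k}$, and $ys$ agrees with $y$ on $H$. By Lemma \ref{integral}, $a_{\co_k}$ takes an integer value on $H$. So it is an affine root.

(2) By the first assumption, $e+\nu-y(e) \in (c-1)V$. So there exists $q$ with $y(q)=q+\nu$. All the $a_\co$ vanish at $q$. The vectors $v_k=s_{i_1}\cdots s_{i_k}\nu$ satisfy
$$v_k=s_{\b_k}v_{k-1},\qquad \<v_{k-1},\b_k\>=\<\nu,\a_{i_k}\>,\qquad v_m=c^{-1}\nu.$$
If $\co_k$ is not a break, then $v_k=v_{k-1}$. We obtain a chain by leaving out these indices.
\end{proof}

\subsection{} A {\it Coxeter word} is a sequence $(i_1,\dots,i_r)$ containing exactly one element of each orbit. We again write $\co_k$ for the orbit of $i_k$. The associated twisted Coxeter elements $\s_0s_{i_r}\cdots s_{i_1}$ are all conjugate under $W_0$. This is proved in \cite[\S 7]{Sp} for irreducible root systems, and the general case reduces to that one by passing to the power of $\s_0$ that stabilizes a component.

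\begin{prop}\label{vertex}
There is a maximal level $K$ with the following property. Put $o=e_K$. For every Coxeter word $(i_1,\dots,i_r)$ there are a chamber $C$ and a subset $Q \subset \{1,\dots,r\}$ such that:

(1) For each $Q' \subset Q$ there is an element $y_{Q'} \in W_K\s$ whose linear part is obtained from $\s_0s_{i_r}\cdots s_{i_1}$ by deleting the $s_{i_k}$ with $k \in Q'$. Moreover, $y_Q=\s$.

(2) Let $k \in Q$ and $\b=\s_0s_{i_r}\cdots s_{i_{k+1}}\a_{i_k}$. Then $p \mapsto \<p-o,\b\>$ is an affine root that is positive on $\aa$.

(3) The tangent cone of $\bar\aa^\s$ at $o$ is spanned by the $\om_{\co_k}^\vee$ with $k \in Q$.
\end{prop}

\begin{proof}
Choose $y \in W_a\s$ whose linear part is a twisted Coxeter element. By \S\ref{partial} (b), it has a unique fixed point $o$. After conjugating by $W_a$, we may assume that $o \in \bar\aa$. The points $o$ and $\s(o)$ of $\bar\aa$ are conjugate under $W_a$, hence equal. So the set $K$ of simple reflections fixing $o$ is a level, and $y \in W_K\s$. Let $\Sigma_K$ be the set of gradients of the affine roots vanishing at $o$. It is stable under $\bar y$. Its chambers correspond to the alcoves of $\ca$ whose closure contains $o$.

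Given a Coxeter word, choose $C$ such that $\bar y=\s_0s_{i_r}\cdots s_{i_1}$ with respect to $C$. After conjugating $y$ and $C$ by $W_K$, we may assume that $C$ lies in the chamber of $\Sigma_K$ corresponding to $\aa$. Define $\b_k$ as in \S\ref{partial}, and put $Q=\{k;\ \b_k \in \Sigma_K\}$. For $k \in Q$, let $\rho_k \in W_K$ be the reflection with linear part $s_{\b_k}$.

For $Q'=\{k_1<\dots<k_n\}$, put $y_{Q'}=y\rho_{k_n}\cdots\rho_{k_1}$. Its linear part is as stated in (1). Now take $Q'=Q$. The gallery $C,\ s_{i_1}C,\ s_{i_1}s_{i_2}C,\dots,\ \bar y^{-1}C$ crosses the walls $\ker\b_1,\dots,\ker\b_r$ in this order. Keeping only the walls of $\Sigma_K$, we get $y^{-1}\aa=\rho_{k_n}\cdots\rho_{k_1}\aa$. Thus $y_Q \in W_a\s$ stabilizes $\aa$, and so $y_Q=\s$. This proves (1).

The root in (2) is positive for $C$ and equals $-\bar y\b_k \in \Sigma_K$. This proves (2).

By (1) and \S\ref{partial} (b), the $\om_{\co_k}^\vee$ with $k \in Q$ form a basis of $V^{\bar\s}$. They lie in the closure of $C$, and hence in the tangent cone. Conversely, write $Q=\{k_1<\dots<k_n\}$ and consider the root $s_{\b_{k_1}}\cdots s_{\b_{k_{l-1}}}\b_{k_l} \in \Sigma_K$. It is the image of $\a_{i_{k_l}}$ under a product of reflections $s_{i_k}$ with $k \notin Q$. So it is positive for $C$ and agrees with $\a_{i_{k_l}}$ on $V^{\bar\s}$. Hence $\a_{i_{k_l}} \ge 0$ on the tangent cone. This proves (3).

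By (3), $o$ is a vertex of $\bar\aa^\s$. Therefore $K$ is maximal and $o=e_K$.
\end{proof}

If $G$ is quasi-split, we may choose $y$ so that $o$ is any given $\s$-fixed special vertex of $\aa$.

\subsection{}\label{proof3} We prove Theorem \ref{main} (3). Fix a Coxeter word, and take $K$ and $C$ from Proposition \ref{vertex}. Let $[b] \in B(G,\mu)$ and $y=t^{\mu_C}y_\emptyset \in t^{\mu_C}W_K\s$. Then $y(o)=o+\mu_C$, so $a_\co(o)=-\g_\co \le 0$ for all $\co$. No orbit is omitted. By Proposition \ref{coxchain}, $(y,o)$ has a $\nu_C$-chain. By Proposition \ref{straighten}, $X_{K,t^{\mu_C}}(b) \neq \emptyset$. The other direction is Theorem \ref{he} (1).

\section{Maximal levels: the general case}\label{sec-max}

The aim of this section and the next is the following statement.

\begin{prop}\label{key}
Let $J$ be a maximal level and $[b] \in B(G,\mu)$. There are a chamber $C$ and an element $w \le t^{\mu_C}$, depending only on $J$, $\mu$ and $\Xi(\mu,b)$, such that

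(1) $w(e_J)-e_J=\mu_C-\sum_i m_i\a_i^\vee$ with $0 \le m_i<1$;

(2) for some $y \in wW_J\s$, the pair $(y,e_J)$ has a $\nu_C$-chain.
\end{prop}

\subsection{}\label{reduce} The proposition concerns only the action of $W_at^\mu\s$ on $\ca$, and it is compatible with products. So we may assume that $G$ is adjoint and $F$-simple. Write $e=e_J$ and $\Xi=\Xi(\mu,b)$.

If $J=K$, we take $w=t^{\mu_C}$ as in \S\ref{proof3}. Assume that $J \neq K$. Since $\bar\aa^\s$ is a simplex, Proposition \ref{vertex} (3) shows that for any Coxeter word,
$$e=o+h\,\om_{\co_0}^\vee,$$
where $h>0$ and $\co_0$ is one of the orbits $\co_k$ with $k \in Q$. The number $h$ and the orbit $\co_0$ are determined by the $W_0$-orbit of $e-o$. So they do not depend on the Coxeter word. By \S\ref{apartment} (a), $h \le 1$.

Once a Coxeter word is chosen, we put $Q'=\{k \in Q;\ \co_k \not\subset \Xi\}$ and
$$y_\Xi=t^{\mu_C}y_{Q'}.$$
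The orbits omitted from the linear part of $y_\Xi$ satisfy $\g_\co=0$.

\subsection{} We first treat two cases in which we may use any Coxeter word and take $w=t^{\mu_C}$.

Suppose that $\co_0 \not\subset \Xi$. Then $y_{Q'}$ fixes $e$ by \S\ref{partial} (b), so it lies in $W_J\s$. For $y=y_\Xi$ we have $a_\co(e)=-\g_\co$ for all $\co$, and Proposition \ref{coxchain} applies.

Suppose that $h=1$. Then $\l=e-y_\emptyset(e)=(1-\bar y_\emptyset)\om_{\co_0}^\vee$ is a coroot. So $t^\l y_\emptyset$ lies in $W_a\s$ and fixes $e$, and hence lies in $W_J\s$. Proposition \ref{coxchain} applies to $y=t^{\mu_C}t^\l y_\emptyset$.

\subsection{}\label{path} From now on, $\co_0 \subset \Xi$ and $h<1$. We choose a Coxeter word adapted to $\mu$.

Call $i \in \SS$ {\it active} if $\<\mu_C,\s_0\a_i\>>0$. This does not depend on $C$. Let $\mu^\diamond$ be the $\s_0$-average of $\mu_C$. Then $\mu^\diamond-\nu_C$ is a combination of the $\a_i^\vee$, $i \in \Xi$, with positive coefficients. So every connected component of $\Xi$ contains a node $i$ with $\<\mu^\diamond-\nu_C,\a_i\>>0$. Then $\<\mu^\diamond,\a_i\>>0$, and the orbit of $i$ contains an active node. Hence there is a path
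$$j_0,j_1,\dots,j_l \qquad (l \ge 0)$$
in $\Xi$ from a node $j_0 \in \co_0$ to an active node $j_l$. If possible, we choose it so that all its roots have the same length. Subject to this, we choose it as short as possible.

The nodes $j_k$ lie in distinct orbits. Otherwise we could shorten the path by applying a power of $\s_0$ to an initial part of it. So there is a Coxeter word that ends with $j_0,j_1,\dots,j_l$. We use this word and the corresponding chamber $C$. Put
$$\b=\s_0s_{j_l}\cdots s_{j_1}\a_{j_0}.$$
Then $\<\om_{\co_0}^\vee,\b\>=1$ and $\<\mu_C,\b\> \ge 1$. Moreover,
\[\tag{a} \b^\vee=\sum_{k=0}^l n_k\,\s_0\a_{j_k}^\vee,\qquad n_0=1,\quad n_k=-\<\a_{j_{k-1}}^\vee,\a_{j_k}\>\,n_{k-1}.\]

\subsection{}\label{reflection} By Proposition \ref{vertex} (2), $\<p-o,\b\>$ is an affine root with values in $(0,1)$ on $\aa$. It is negative on $\aa-\mu_C$. So if $s$ is the corresponding reflection, then
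$$w:=t^{\mu_C}s<t^{\mu_C}.$$
The letters $j_k$ are not deleted in $y_{Q'}$, so $\bar y_{Q'}\om_{\co_0}^\vee=\om_{\co_0}^\vee-\b^\vee$. Hence $y_{Q'}(e)=e-h\b^\vee=s(e)$. It follows that $y=y_\Xi$ lies in $wW_J\s$ and that
\[\tag{a} w(e)-e=y(e)-e=\mu_C-h\b^\vee.\]

We check the hypotheses of Proposition \ref{coxchain} (2) for $(y,e)$. If $\co \not\subset \Xi$, then $a_\co(e)=-\g_\co=0$, because $\b$ is supported on $\Xi$. This covers the omitted orbits. If $\co \subset \Xi$ is a break, then $a_\co$ is an affine root with $a_\co(o)=-\g_\co<0$. So $a_\co \le 0$ on $\bar\aa$, and in particular at $e$. Thus Proposition \ref{key} (2) holds.

Let $\co$ be the orbit of $j_k$. Then
\[\tag{b} hn_k=\<(1-\bar y)(e-o),\om_\co\>=\<e-o,\om_\co-\bar y^{-1}\om_\co\>\]
is the value of a root on $e-o$. So $hn_k \le 1$. If $hn_k<1$ for all $k$, then Proposition \ref{key} (1) holds by (a), and we are done. This is always so if $\Sigma$ is simply laced, since then all $n_k=1$.

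\section{Maximal levels: the remaining case}\label{sec-exc}

\subsection{} We keep the notation of \S\ref{path} and assume that $hn_k=1$ for some $k$. This condition depends only on $J$, $\mu$ and $\Xi$. We show that Proposition \ref{key} then holds with $w=t^{\mu_C}$.

Put $j=j_0$ and $\nu=\nu_C$. Let $f$ be the number of irreducible components of $\Sigma$. They are permuted cyclically by $\s$. Let $\Sigma_1$ be the one containing $\a_j$, with Dynkin diagram $\SS_1$, and let $V_1$ be the span of its coroots. Let $\Xi_1$ be the connected component of $\Xi$ containing $j$. As $h<1$, we have $n_k>1$. By \S\ref{path} (a) and the choice of the path:
\begin{itemize}
\item $\a_j$ is short, and $\Xi_1$ contains a long node;
\item $h=1/3$ if $\Sigma_1$ is of type $G_2$, and $h=1/2$ otherwise;
\item $\<\mu^\diamond,\a_i\>=0$ for every short node $i \in \Xi_1$.
\end{itemize}

\begin{lem}
The point $o$ is a special vertex, and $\bar\s=\s_0$.
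\end{lem}

\begin{proof}
We claim that $\s^f$ acts trivially on $\ca$. If not, it acts on each factor by the nontrivial automorphism of an affine Dynkin diagram of type $\tilde B_n$ $(n \ge 3)$ or $\tilde C_n$ $(n \ge 2)$. We use the standard coordinates.

In type $\tilde B_n$ the automorphism is $x_1 \mapsto 1-x_1$. So $V^{\bar\s}$ is orthogonal to a short root. But $\om_{\co_0}^\vee \in V^{\bar\s}$ is orthogonal to no short root, because $\co_0$ contains all the short nodes.

In type $\tilde C_n$ the closed alcove is $\frac12 \ge x_1 \ge \dots \ge x_n \ge 0$, and the automorphism is $x_i \mapsto \frac12-x_{n+1-i}$. On its fixed points in the closed alcove, each $x_i$ stays in $[0,\frac14]$ or stays in $[\frac14,\frac12]$. So no root takes the value $1$ on $e-o$. This contradicts \S\ref{reflection} (b).

The claim follows. It gives $\dim V^{\bar\s}=r$, so $Q=\{1,\dots,r\}$. By Proposition \ref{vertex} (1), $\bar\s=\s_0$, and the image of $W_K$ in $W_0$ contains all the $s_{i_k}$. This image is $\s_0$-stable, so it is $W_0$.
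\end{proof}

\subsection{}\label{linear} Take $o$ as the origin, so that the affine roots are the functions $\a+n$ with $\a \in \Sigma$ and $n \in \ZZ$. Let $W_e \subset W_0$ be the group generated by the reflections in the roots $\a \in \Sigma_1$ with $\a(e) \in \ZZ$. Its elements lift to $W_J$.

For $i \in \SS_1$ put $\g_i=\g_\co$, where $\co$ is the orbit of $i$, and let $\g=\sum_{i \in \SS_1}\g_i\a_i^\vee$. This is $f$ times the $V_1$-component of $\mu^\diamond-\nu$. Therefore
\[\tag{a} \<\g,\a_i\>=-f\<\nu,\a_i\> \quad \text{for every short node } i \in \Xi_1.\]
By Lemma \ref{integral}, applied to $t^{\mu_C}\s$,
\[\tag{b} \g_i \in \ZZ \quad \text{if $i$ is a break.}\]

Let $\g' \in V_1$. A {\it solution for $\g'$} consists of $u \in W_e$, $\z \in V_1$ and a sequence of roots $\b_k \in \Sigma_1$ such that
$$(1-u)\z=\g',\qquad \b_k(\z) \ge 0,\qquad \b_k(e+\z) \in \ZZ,$$
and such that the $\b_k$ lead from $\nu$ to $u^{-1}\nu$ as in \S\ref{chain} (3).

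It suffices to find a solution for $\g$. Indeed, lift $u$ to $\tilde u \in W_J$ and put $y=t^{\mu_C}\s\tilde u \in t^{\mu_C}W_J\s$. The vector $\mu_C-\nu-(1-\s_0u)\z$ is orthogonal to all $\om_\co$, so it lies in $(1-\s_0)V$. Let $V'$ be the sum of the components of $V$ other than $V_1$. Since $V=V^{\s_0} \oplus V'$, our vector equals $(1-\s_0)\z'=(1-\s_0u)\z'$ for some $\z' \in V'$. Then $q=e+\z+\z'$ satisfies $y(q)=q+\nu$. Together with the affine roots $\b_k-\b_k(q)$, it forms a $\nu$-chain for $(y,e)$.

\subsection{} Let $D$ consist of the short nodes of $\Xi_1$ and the long node adjacent to them. It is of type $C_n$ $(n \ge 2)$ or $G_2$. Put $\g_D=\sum_{i \in D}\g_i\a_i^\vee$. It suffices to find a solution for $\g_D$ whose group element $v$ and whose roots belong to the root system of $D$.

To see this, let $p_1,\dots,p_m$ be the nodes of $(\Xi \cap \SS_1)-D$. Put
$$u=s_{p_m}\cdots s_{p_1}v,\qquad \b'_k=v^{-1}s_{p_1}\cdots s_{p_{k-1}}\a_{p_k}.$$
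As $\a_{p_k}(e)=0$, we have $u \in W_e$ and $\b'_k(e) \in \ZZ$. Also,
$$(1-u)\z=(1-v)\z+\sum_k \b'_k(\z)\,\a_{p_k}^\vee.$$
The $\b'_k$ and the $\a_i$ with $i \in D$ are linearly independent. So we may arrange that $\b'_k(\z)=\g_{p_k}$ for all $k$, without changing the values of the roots of $D$ on $\z$. Then $(1-u)\z=\g$. To the given sequence of roots we append the $\b'_k$ for which $p_k$ is a break. As in the proof of Proposition \ref{coxchain}, they lead from $v^{-1}\nu$ to $u^{-1}\nu$. They are integral at $e+\z$ by \S\ref{linear} (b). This is a solution for $\g$.

\subsection{} Suppose that $D$ is of type $C_n$. Number its nodes so that $\a_k=\e_k-\e_{k+1}$ for $k<n$ and $\a_n=2\e_n$, where the $\e_k$ are linear forms on $V$. Then $j<n$. We have $\e_k(e)=\frac12$ for $k \le j$ and $\e_k(e)=0$ for $k>j$. We call $\{1,\dots,j\}$ and $\{j+1,\dots,n\}$ the two {\it sides}. Every signed permutation that preserves each side lies in $W_e$.

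Put $t_k=\e_k(\g_D)$, so that $\g_k=t_1+\dots+t_k$. No node of $\Xi-D$ is adjacent to a short node of $D$. So \S\ref{linear} (a) gives $t_{k+1}-t_k=f\<\nu,\a_k\>$ for $k<n$. In particular,
$$0<\g_1=t_1 \le t_2 \le \dots \le t_n.$$

Divide $\{1,\dots,n\}$ into intervals by cutting after each $k<n$ with $\g_k \in \ZZ$. By \S\ref{linear} (b), every break $k<n$ is a cut. So on each interval $E$, the number $t_k$ has a constant value $t>0$, and $\e_k(\nu)$ has a constant value $\nu_E \ge 0$. Put $d=t|E|$. Suppose that $\nu_E>0$. Then $d$ is a positive integer, since the last element of $E$ is either a cut or the break $n$. Moreover, $d$ and $|E|$ are not both even, since otherwise there would be a cut in the middle of $E$.

We define $v$ and $\z$ separately on each $E$. We will divide $E$ into subintervals, called {\it runs}, and choose an involution $R \mapsto R^*$ of the set of runs such that $R$ and $R^*$ have the same size and are contained in the same side. Write $\e_R$ for the coordinate indexed by the last element of $R$. Define $v$ by
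$$\e_k(vx)=\begin{cases}-\e_{R^*}(x) & \text{if $k$ is the first element of the run $R$,}\\ \e_{k-1}(x) & \text{otherwise.}\end{cases}$$
Then $v \in W_e$, and $v^{-1}\nu$ is obtained from $\nu$ by changing the signs of the coordinates $\e_R$. Given real numbers $z_R$ with
$$z_R+z_{R^*}=t|R|,$$
let the coordinates of $\z$ along $R$ form the arithmetic progression with difference $t$ and last term $z_R$. Then $\e_k((1-v)\z)=t$ for all $k \in E$, as required. We now choose the runs, the numbers $z_R$ and the roots attached to $E$.

(i) Suppose that $\nu_E=0$. The runs are the nonempty intersections of $E$ with the sides, $R^*=R$ and $z_R=t|R|/2$. No root is needed.

(ii) Suppose that $\nu_E>0$ and that $E$ lies in one side. There is one run $R=E$, and $z_R=d/2$. Take the root $2\e_R$. Its value on $\z$ is $d$, and its value on $e$ is an integer.

(iii) Suppose that $\nu_E>0$, that $E$ meets both sides, and that $d$ is odd. Take two runs $R,R'$ as in (i), and the root $\e_R+\e_{R'}$. Its value is $d/2$ on $\z$ and $(d+1)/2$ on $e+\z$.

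(iv) Suppose that $\nu_E>0$, that $E$ meets both sides, and that $d$ is even. Then $|E|$ is odd. Of the two intersections of $E$ with the sides, let $R=R^*$ be the one of odd size. Cut the other one into two runs $R',R''$ of equal size, exchanged by $*$. Put
$$z_R=t|R|/2,\qquad z_{R'}=t|R'|-\tfrac12,\qquad z_{R''}=\tfrac12.$$
Take the roots $\e_R+\e_{R'}$ and $2\e_{R''}$. The first has the value $(d-1)/2$ on $\z$ and $d/2$ on $e+\z$. The second has the value $1$ on $\z$ and an integer value on $e$.

All the roots chosen, for all intervals, are nonnegative on $\z$ and integral on $e+\z$. They are mutually orthogonal and positive on $\nu$, and the product of their reflections sends $\nu$ to $v^{-1}\nu$. So we have a solution for $\g_D$.

\subsection{} Suppose that $D$ is of type $G_2$, with $\a_1=\a_j$ short and $\a_2$ long. Then $\g_D=\g$, $\a_1(e)=\frac13$ and $\a_2(e)=0$. So $W_e$ is generated by the reflections in the long roots. By \S\ref{linear} (a), $\g_2-2\g_1=f\<\nu,\a_1\> \ge 0$.

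Assume first that either $1$ is a break or there is no break. Put $\delta=3\a_1+\a_2$. Then $\delta^\vee=\a_1^\vee+\a_2^\vee$, and $\g=(\g_2-\g_1)\a_2^\vee+\g_1\delta^\vee$. Take $v=s_\delta s_2$, $\b_1=\a_2$ and $\b_2=s_2\delta$, and define $\z$ by $\b_1(\z)=\g_2-\g_1$ and $\b_2(\z)=\g_1$. Then $(1-v)\z=\g$. We keep $\b_1$ only if $\<\nu,\a_2\>>0$, and $\b_2$ only if $\<\nu,\delta\>>0$. The roots that we keep are integral on $\z$ by \S\ref{linear} (b), and integral on $e$ because they are long. This gives a solution.

Assume now that $2$ is the only break. Let $\theta=3\a_1+2\a_2$. Then $\g_2=2\g_1$ is a positive integer, $\g=\g_1\theta^\vee$, and the $V_1$-component of $\nu$ is a positive multiple of $\theta^\vee$. Take $v=s_\theta$, and define $\z$ by $\theta(\z)=\g_1$ and $\a_2(\z)=\g_2-1$. Then $(1-v)\z=\g$. The roots
$$\b_1=\a_2,\qquad \b_2=2\a_1+\a_2=\tfrac13(2\theta-\a_2)$$
are orthogonal and positive on $\nu$. The product of their reflections is $-1$ on $V_1$, so it sends $\nu$ to $v^{-1}\nu$. Finally, $\b_1(\z)=\b_1(e+\z)=\g_2-1$, $\b_2(\z)=\frac13$ and $\b_2(e+\z)=1$. This gives a solution.

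The proof of Proposition \ref{key} is complete.

\section{Proof of the main theorem}

\subsection{}\label{maximal} Part (3) of Theorem \ref{main} was proved in \S\ref{proof3}. We prove (2) for a maximal level $J$. Take $w$ as in Proposition \ref{key}. It depends only on $J$, $\mu$ and $\Xi$. By Lemma \ref{exact}, it has Hodge point $\mu$ at level $J$. By Proposition \ref{straighten}, $X_{J,w}(b) \neq \emptyset$ for all $[b] \in B(G,\mu)$ of type $\Xi$.

\subsection{} We prove (2) for $J \subset K$. Use the Coxeter word and the chamber of \S\ref{proof3}. Put $Q'=\{k \in Q;\ \co_k \not\subset \Xi\}$, and write $t^{\mu_C}y_{Q'}=w_1\s$. Then $w_1 \in t^{\mu_C}W_K$ has Hodge point $\mu$ at level $K$, by Lemma \ref{exact}. By Theorem \ref{he} (2), there are $g \in P_K$ and $w \in \Adm(\mu)$ with $g^{-1}\dot w_1\s(g) \in P_JwP_J$. Since $w \in W_Kw_1W_K$, it has Hodge point $\mu$ at level $J$.

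Let $[b] \in B(G,\mu)$ be of type $\Xi$. Suppose that $\co_k \not\subset \Xi$ is a break. Proposition \ref{coxchain} (1), applied to $t^{\mu_C}y_\emptyset$, gives an affine root with gradient $\b_k$ that vanishes at $o$. So $k \in Q$, by the definition of $Q$ in the proof of Proposition \ref{vertex}, and hence $k \in Q'$. Thus every break that is not omitted from the linear part of $w_1\s$ lies in $\Xi$.

By Proposition \ref{coxchain} (2), the pair $(w_1\s,o)$ therefore has a $\nu_C$-chain whose affine roots are all negative at $o$. By Proposition \ref{straighten}, $[b]$ meets $\dot w_1P_K^+$, where $P_K^+$ is the pro-unipotent radical of $P_K$. This group is normal in $P_K$ and contained in $P_J$. After $\s$-conjugating by $g$, we see that $[b]$ meets $P_JwP_J$.

\subsection{} Finally we prove (1). If $X^\circ(\mu,b)_J \neq \emptyset$, then $[b] \in B(G,\mu)$ by Theorem \ref{he} (1).

Conversely, let $[b] \in B(G,\mu)$ and choose a maximal level $J' \supset J$. By \S\ref{maximal}, there is a point $x' \in X^\circ(\mu,b)_{J'}$. By Theorem \ref{he} (2), it lifts to a point $x \in X(\mu,b)_J$. If $x \in X(\l,b)_J$, then $x' \in X(\l,b)_{J'}$, and so $\mu \le \l$. Hence $x \in X^\circ(\mu,b)_J$. \qed

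\end{document}
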